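\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dic}{\vec\chi}
\newcommand{\bad}{{-}{+}{-}{+}}
\DeclareMathOperator{\tp}{top}

\title{Heroes in orientations of interval graphs\\ and of other classes of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the heroes in orientations of interval graphs, answering a question of Aboulker, Aubian and Steiner. We do the same for every hereditary class of interval graphs, and we determine which hereditary classes of chordal graphs have the same heroes as tournaments.
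\end{abstract}

\section{Introduction}

All digraphs are finite and have no loops, parallel arcs or opposite arcs. We write $x^+$ and $x^-$ for the out- and in-neighbourhood of a vertex $x$. A \emph{$k$-dicolouring} of a digraph $G$ partitions $V(G)$ into $k$ sets inducing acyclic subdigraphs, and the least such $k$ is the \emph{dichromatic number} $\dic(G)$. We often identify a set of vertices with the subdigraph it induces.

Let $TT_k$ be the transitive tournament on $k$ vertices and $\vec C_3$ the directed triangle. For disjoint sets of vertices, $X\Ra Y$ means that $x\ra y$ for all $x\in X$ and $y\in Y$. For tournaments $H_1,H_2$, the tournament $H_1\Ra H_2$ consists of disjoint copies of them joined in this way. Adding a vertex $x$ with $H_2\Ra x\Ra H_1$ gives $\Delta(1,H_1,H_2)$; in this notation an integer $k$ stands for $TT_k$.

A digraph is \emph{$H$-free} if no induced subdigraph of it is isomorphic to $H$. We call $H$ a \emph{hero} in a class of digraphs if the $H$-free members of the class have bounded dichromatic number. Our starting point is the following pair of results.

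\begin{theorem}[Berger et al.~\cite{hero}]\label{thm:berger}
The heroes in tournaments form the smallest family that contains $K_1$ and that contains $H_1\Ra H_2$, $\Delta(1,k,H_1)$ and $\Delta(1,H_1,k)$, for all $k\ge1$, whenever it contains $H_1$ and $H_2$.
\end{theorem}

\begin{theorem}[Aboulker, Aubian and Steiner~\cite{AAS}]\label{thm:aas}
The heroes in orientations of chordal graphs are the tournaments $TT_k$ and $\Delta(1,1,k)$, $k\ge1$.
\end{theorem}

Aboulker, Aubian and Steiner asked what happens for classes between complete graphs and chordal graphs. They showed that unit interval graphs have the same heroes as tournaments. For interval graphs they left open the status of $\Delta(1,2,2)$ and $\vec C_3\Ra K_1$, the smallest cases not settled by Theorem~\ref{thm:aas}. We show that both are heroes, and that the full answer lies strictly between the two lists above.

\begin{theorem}\label{thm:interval}
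A digraph is a hero in orientations of interval graphs if and only if it is a transitive tournament or is isomorphic to $TT_a\Ra\Delta(1,k,l)\Ra TT_b$ for some $a,b\ge0$ and $k,l\ge1$.
\end{theorem}

Equivalently, the heroes are the subtournaments of the tournaments
\[S_k=TT_k\Ra\Delta(1,k,k)\Ra TT_k.\]
This is a special case of our main theorem, which concerns all hereditary classes of chordal graphs. Such a class has bounded chromatic number unless it contains all complete graphs. A graph is \emph{trivially perfect} if it can be built from single vertices by taking disjoint unions and adding universal vertices. These graphs are the comparability graphs of rooted forests, and they are interval graphs.

\begin{theorem}\label{thm:main}
Let $\mc C$ be a hereditary class of chordal graphs containing all complete graphs, and let $\vec{\mc C}$ be the class of orientations of its members.
\begin{enumerate}[(i)]
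\item If some trivially perfect graph is not in $\mc C$, then the heroes in $\vec{\mc C}$ are exactly the heroes in tournaments.
\item If all trivially perfect graphs are in $\mc C$, then every hero in $\vec{\mc C}$ is a subtournament of some $S_k$.
\item If the members of $\mc C$ can be vertex-partitioned into a bounded number of induced interval graphs, then every subtournament of every $S_k$ is a hero in $\vec{\mc C}$.
\end{enumerate}
\end{theorem}

In particular, exactly two families of heroes occur among the hereditary classes of interval graphs with unbounded clique number. We also obtain a refinement of Theorem~\ref{thm:aas}. A chordal graph has \emph{leafage} at most $\ell$ if it is the intersection graph of subtrees of a tree with at most $\ell$ leaves.

\begin{corollary}\label{cor:leafage}
For $\ell\ge2$, let $f_H(\ell)$ be the supremum of $\dic$ over the $H$-free orientations of chordal graphs of leafage at most $\ell$. If $H$ is a subtournament of some $\Delta(1,1,k)$, then $f_H$ is bounded. If $H$ is any other subtournament of some $S_k$, then $f_H$ is finite, unbounded and $O(\log\ell)$. For all other $H$, $f_H(\ell)=\infty$ for every $\ell\ge2$.
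\end{corollary}

Consider a hero in tournaments $H$ that contains neither $\vec C_3\Ra\vec C_3$ nor $\Delta(1,1,\vec C_3)$. At most one strong component of $H$ has more than one vertex. By Theorem~\ref{thm:berger}, such a component is $\Delta(1,k,H')$ or $\Delta(1,H',k)$, and $H'$ is transitive because $\Delta(1,\vec C_3,1)\simeq\Delta(1,1,\vec C_3)$. So $H$ is a subtournament of some $S_k$. Since heroes in $\vec{\mc C}$ are heroes in tournaments, and subtournaments of heroes are heroes, Theorem~\ref{thm:main} reduces to three statements.
\begin{itemize}
\item Each $S_k$ is a hero in orientations of interval graphs (Sections~\ref{sec:delta} and~\ref{sec:S}). This gives (iii).
\item Chordal graphs excluding a fixed trivially perfect graph can be vertex-partitioned into a bounded number of disjoint unions of complete graphs (Section~\ref{sec:tp}). This gives (i).
\item Neither $\vec C_3\Ra\vec C_3$ nor $\Delta(1,1,\vec C_3)$ is a hero in orientations of trivially perfect graphs (Section~\ref{sec:constr}). This gives (ii).
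\end{itemize}

\medskip
\textbf{Related results}:
The list of Theorem~\ref{thm:berger} remains valid for digraphs of bounded independence number~\cite{HLNT} and for quasi-transitive digraphs~\cite{AAC}, but not for orientations of complete multipartite graphs~\cite{AAC}. In orientations of claw-free graphs even $\vec C_3$ is not a hero~\cite{AK}. The second statement above is about the subchromatic number. For chordal graphs this parameter was bounded in terms of the number of vertices by Broersma, Fomin, Ne\v set\v ril and Woeginger~\cite{BFNW}. For interval graphs it was related to forbidden subgraphs by Gandhi, Greening, Pemmaraju and Raman~\cite{GGPR}, whose work is the closest precedent of Theorem~\ref{thm:sub}; we claim no novelty for the interval case of that theorem.

\section{Proofs}

\subsection{A few words on chordal graphs and interval graphs}

Chordal graphs are the intersection graphs of subtrees of a tree~\cite{Gav}, and pairwise intersecting subtrees have a common node (the \emph{Helly property}). Each chordal graph has a \emph{simplicial} vertex, that is, one whose neighbourhood is a clique~\cite{Dir}. A shortest directed cycle is induced, so an orientation of a chordal graph with no directed triangle is acyclic.

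We represent an interval graph by closed intervals $I_v$ with pairwise distinct endpoints, and put $K(p)=\{v: p\in I_v\}$ for $p\in\mathbb R$. Every clique is contained in some $K(p)$. We will also use that a graph is $(2d+1)$-colourable if every set $X$ of vertices spans at most $d|X|$ edges.

\begin{proof}[Proof of Corollary~\ref{cor:leafage} from Theorems~\ref{thm:aas} and~\ref{thm:interval}]
Leafage at most $2$ means being an interval graph, so it suffices to partition a graph of leafage at most $\ell$ into at most $1+\log_2\ell$ interval graphs. Root the tree, and follow a path from the root to a leaf, always moving to a child with the most leaves below it. By the Helly property, the vertices whose subtrees meet this path induce an interval graph. Each rooted tree left by deleting the path has at most $\ell/2$ leaves, and we conclude by induction.
\end{proof}

\subsection{$\Delta(1,k,k)$ is a hero in orientations of interval graphs}\label{sec:delta}

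\begin{theorem}[Stearns~\cite{Ste}]\label{thm:stearns}
Every tournament of order at least $2^{k-1}$ contains $TT_k$.
\end{theorem}

The next lemma follows the simplicial vertex argument of~\cite{AAS} with a sharper count. Together with Theorem~\ref{thm:stearns}, it replaces their bound $2^{2k-2}$ for $\Delta(1,1,k)$-free orientations of chordal graphs by $2^{k+1}$.

\begin{lemma}\label{lem:light}
Let $t\ge1$ and let $G$ be an orientation of a chordal graph. If, within each subtournament of $G$, each arc lies in at most $t$ directed triangles, then $\dic(G)\le4t$.
\end{lemma}

\begin{proof}
Let $x$ be simplicial and take a $4t$-dicolouring of $G\setminus x$ by induction. If it does not extend to $x$, then for each colour $i$ there is a triangle $x\ra a_i\ra b_i\ra x$ with $a_i,b_i$ of colour $i$. All these vertices lie in one tournament. Some $a_j$ has at least $2t$ in-neighbours among $a_1,\dots,a_{4t}$. Such an in-neighbour $a_i$ forms a directed triangle with the arc $b_jx$ if $a_i\ra b_j$, and with the arc $a_jb_j$ otherwise. Both arcs also lie in the triangle $xa_jb_j$, so one of them lies in more than $t$ directed triangles, a contradiction.
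\end{proof}

Fix $k\ge1$ and let $N=2^{3k}$. An arc $uv$ of a tournament $K$ is \emph{heavy in $K$} if at least $N$ vertices $w$ of $K$ satisfy $v\ra w\ra u$. It is \emph{short in $K$} if fewer than $N$ vertices $w$ of $K$ satisfy $u\ra w\ra v$. A short arc remains short in every subtournament containing it.

\begin{lemma}\label{lem:short}
Let $x$ be a vertex of a $\Delta(1,k,k)$-free tournament $K$.
\begin{enumerate}[(a)]
\item Every heavy arc of $K$ is short.
\item The vertex $x$ is the tail of fewer than $2N$ short arcs, and the head of fewer than $2N$ short arcs.
\item Fewer than $2(k+1)4^kN^2$ arcs are short in $K\setminus x$ but not in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $X=u^+\cap v^-$ and $Y=v^+\cap u^-$ both have size at least $N$. Take a transitive $X_0\subseteq X$ of size $2k-1$. At least $N/2^{2k-1}$ vertices of $Y$ have the same out-neighbours in $X_0$, and they include a copy $Y'$ of $TT_k$. Some $X'\subseteq X_0$ of size $k$ satisfies $X'\Ra Y'$ or $Y'\Ra X'$. Adding $u$ in the first case and $v$ in the second gives $\Delta(1,k,k)$.

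(b) Among any $2N$ out-neighbours of $x$, some vertex $v$ has at least $N$ in-neighbours, and then $xv$ is not short. The other statement is symmetric.

(c) The arcs in question go from $x^-$ to $x^+$. By (b) applied to $K\setminus x$, they form a bipartite graph of maximum degree less than $2N$. If (c) fails, then by K\H onig's theorem they include a matching $(u_iv_i)_{i\in J_0}$ with $|J_0|=(k+1)4^kN$.

For $s=1,\dots,k$, choose $i_s\in J_{s-1}$ such that $u_{i_s}\ra u_j$ for at least half of the $j\in J_{s-1}$; this is possible as $|J_{s-1}|$ is even. Among these $j$, choose a set $J_s$ of size $|J_{s-1}|/4$ such that the $v_j$, $j\in J_s$, are all in $v_{i_s}^+$ or all in $v_{i_s}^-$. Then $V'=\{v_{i_1},\dots,v_{i_k}\}$ is transitive and $|J_k|=(k+1)N$. As $u_{i_s}v_{i_s}$ is short in $K\setminus x$, fewer than $N$ indices $j\in J_k$ satisfy $u_j\ra v_{i_s}$. Hence $V'\Ra u_j$ for at least $N$ indices $j$, and these $u_j$ include a copy $U'$ of $TT_k$. Now $x\Ra V'\Ra U'\Ra x$, a contradiction.
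\end{proof}

\begin{theorem}\label{thm:delta}
Every $\Delta(1,k,k)$-free orientation $G$ of an interval graph satisfies $\dic(G)\le 2^{O(k)}$.
\end{theorem}

\begin{proof}
Put $d=4N+2(k+1)4^kN^2$. Let $F$ be the graph on $V(G)$ whose edges are the arcs that are heavy in some $K(p)$.

Let $X\subseteq V(G)$. As $p$ runs along the line, the tournament $K(p)\cap X$ starts empty and undergoes $|X|$ insertions and $|X|$ deletions of a vertex. An arc that becomes short at an insertion is incident with the new vertex. So by Lemma~\ref{lem:short}(b) and (c), at most $d|X|$ arcs are short in $K(p)\cap X$ for some $p$. By Lemma~\ref{lem:short}(a), these include all edges of $F[X]$.

Thus $F$ is $(2d+1)$-colourable. Lemma~\ref{lem:light} applies to each colour class with $t=N$, and so $\dic(G)\le4N(2d+1)$.
\end{proof}

\subsection{$S_k$ is a hero in orientations of interval graphs}\label{sec:S}

We will add sources and sinks to $\Delta(1,k,k)$ one at a time. The main step is Lemma~\ref{lem:pierced}, which rests on a variant of the familiar fact that visibility graphs of parallel segments are planar.

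\begin{lemma}\label{lem:bars}
Let $F$ be a graph whose vertices are horizontal segments at distinct heights. Suppose there are finitely many pairwise disjoint vertical segments (possibly points), called \emph{bars} and partitioned into \emph{groups} of size at most two, such that:
\begin{itemize}
\item each vertex of $F$ has its endpoints on bars of two different groups, and meets no other bar;
\item for each edge of $F$, the right endpoint of one of its two segments and the left endpoint of the other lie on bars of the same group.
\end{itemize}
Then $\chi(F)\le12$.
\end{lemma}

\begin{proof}
Call two bars, or two groups, adjacent if a horizontal segment joins them. Contracting each bar to a point shows that the graph on the bars is planar. So any $s\ge1$ groups span fewer than $6s$ adjacent pairs, and the graph on the groups is $12$-colourable. Give each segment the colour of the group of its left endpoint. This differs from the colour of the group of its right endpoint, so we obtain a proper colouring of $F$.
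\end{proof}

Let $G$ be an orientation of an interval graph. A finite set $P\subseteq\mathbb R$ \emph{pierces} $G$ if it meets every $I_v$ and contains no endpoint. We then write $G_P$ for the spanning subdigraph of $G$ formed by the arcs $uv$ with $I_u\cap I_v\cap P\ne\emptyset$. Replacing each $I_v$ by the convex hull of $I_v\cap P$ shows that $G_P$ is an orientation of an interval graph, and that each of its cliques lies in $K(p)$ for some $p\in P$.

\begin{lemma}\label{lem:pierced}
Let $G$ be an $S_k$-free orientation of an interval graph, pierced by a set $P$ such that $K(p)$ is transitive for all $p\in P$. Then $\dic(G)\le g(k):=12\cdot14^4\,(16k+1)$.
\end{lemma}

\begin{proof}
The digraph $G_P$ has no directed triangle, so there is a linear order $\prec$ of $V(G)$ with $u\prec v$ for every arc $uv$ of $G_P$. An arc $vu$ of $G$ with $u\prec v$ is \emph{backward}.

Let $p_1<\dots<p_n$ be the points of $P$, and put $p_0=-\infty$ and $p_{n+1}=+\infty$. For $0\le b\le n$, let $L_b$, $R_b$ and $M_b$ be the sets of vertices whose interval respectively ends in, starts in, and contains $(p_b,p_{b+1})$. These three sets are disjoint. Both $L_b\cup M_b$ and $M_b\cup R_b$ are transitive tournaments ordered by $\prec$, and every backward arc joins $L_b$ and $R_b$ for some $b$.

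\medskip\noindent\emph{Cleaning.}
For $v\in L_b$, list the neighbours of $v$ in $M_b\cup R_b$ in the order $\prec$, writing $+$ for an out-neighbour and $-$ for an in-neighbour. For $v\in R_b$, do the same with the neighbours in $L_b\cup M_b$. We call the result the \emph{word of $v$ at $b$}. Each vertex has two words.

No word has the subsequence ${-}^k{+}^k{-}^k{+}^k$, since the corresponding vertices and $v$ would induce $S_k$. Read a word from the left and mark the first $k$ letters $-$, then the next $k$ letters $+$, then the next $k$ letters $-$, and then all further letters $+$, stopping whenever the word ends. At most $4k$ letters are marked, and the unmarked letters form a word of the shape ${+}^*{-}^*{+}^*{-}^*$.

Join each vertex to the at most $8k$ vertices marked in its words. The resulting graph is $(16k+1)$-colourable. We restrict $G$, $\prec$ and the sets $L_b,M_b,R_b$ to one colour class, after which
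\begin{equation}\tag{$\star$}
\text{no word has the subsequence }\bad.
\end{equation}
It now suffices to show that the undirected graph $B$ of backward arcs has $\chi(B)\le12\cdot14^4$, because its stable sets are acyclic in $G$.

\medskip\noindent\emph{Five kinds of backward arcs.}
The vertices of $M_b$ cut the order $\prec$ into $|M_b|+1$ \emph{gaps at $b$}, and each vertex of $L_b\cup R_b$ lies in one of them. The first and the last gap are \emph{outer}, and the others are \emph{inner}. A backward arc $vu$ between $L_b$ and $R_b$ cannot join distinct inner gaps. Indeed, we would have $m_1\prec u\prec m_2\prec v\prec m_3$ with $m_1,m_2,m_3\in M_b$, and $m_1,u,m_2,m_3$ would give $\bad$ in the word of $v$.

Hence $B$ is the union of five spanning subgraphs $B_0,\dots,B_4$, defined as follows. An edge between $L_b$ and $R_b$ belongs to $B_0$ if its ends lie in the same gap at $b$, or both in outer gaps. Every other edge has one inner and one outer end. It belongs to $B_1$ if its outer end is in $R_b$ and in the last gap. The graphs $B_2,B_3,B_4$ cover the three other choices of $L_b$ or $R_b$, and of first or last gap.

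Reflecting the real line exchanges the roles of $L_b$ and $R_b$. Reversing all arcs and $\prec$ exchanges first and last gaps. Both operations preserve $(\star)$, so it is enough to prove $\chi(B_0)\le12$ and $\chi(B_1)\le14$. In the drawings below, the height of a vertex is its rank in $\prec$.

\medskip\noindent\emph{The graph $B_0$.}
Each vertex lies in $R_a\cap L_b$ for a unique pair $a<b$; draw it from abscissa $a$ to abscissa $b$. For each gap at $b$ that meets $L_b\cup R_b$, place at abscissa $b$ the shortest bar covering the heights of the vertices of $L_b\cup R_b$ in this gap. The segments that cross abscissa $b$ are those of $M_b$, and they avoid these bars. For each $b$, put the bars of the outer gaps in one group, and leave every other bar alone in its group. Lemma~\ref{lem:bars} gives $\chi(B_0)\le12$.

\medskip\noindent\emph{The graph $B_1$.}
A \emph{piece at $b$} is a component $D$, with at least one edge, of the graph formed by the edges of $B_1$ between $L_b$ and $R_b$. Denote its sides by $L(D)\subseteq L_b$ and $R(D)\subseteq R_b$. The vertices of $L(D)$ lie in inner gaps, those of $R(D)$ lie in the last gap, and the edges of $D$ are oriented from $R(D)$ to $L(D)$.

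Let $lr$ and $l'r'$ be edges of distinct pieces $D$ and $D'$ at $b$, with $l,l'\in L_b$. Suppose that $I_l$ ends before $I_{l'}$. Since $I_r$ meets $I_l$, it meets $I_{l'}$. An arc $r\ra l'$ would be an edge of $B_1$ joining the two pieces, so $l'\ra r$. In the word of $l'$, the first and last vertices of $M_b$ give $-$ and $+$. After them, $r'$ gives $-$ and $r$ gives $+$. So $(\star)$ forces $r\prec r'$. Exchanging the roles of the two edges, we conclude that
\[I_l\text{ ends before }I_{l'}\iff r\prec r'.\]
The left side depends only on $l,l'$ and the right side only on $r,r'$. As $D$ and $D'$ are connected, their common truth value does not depend on the chosen edges. We can therefore number the pieces at $b$ as $D_1,D_2,\dots$ so that, for $i<j$,
\begin{equation}\label{eq:order}
\text{all of $R(D_i)$ precedes all of $R(D_j)$, and }L(D_j)\Ra R(D_i).
\end{equation}
Moreover,
\begin{equation}\label{eq:between}
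\text{no vertex $w$ of $M_b\cup\textstyle\bigcup_{j>i}L(D_j)$ lies between two vertices of $L(D_i)$ in $\prec$.}
\end{equation}
Otherwise, since $D_i$ is connected, it has edges $l_1r$ and $l_2r$ with $r\in R(D_i)$ and $l_1\prec w\prec l_2$. We have $w\ra r$, by \eqref{eq:order} or because $M_b\Ra r$. So the first vertex of $M_b$, followed by $l_1,w,l_2$, gives $\bad$ in the word of $r$, contrary to $(\star)$.

The vertices lying in no set $L(D)$ form a stable set of $B_1$, and so do those lying in no set $R(D)$. We spend two colours on them and draw the others. For the $i$th piece $D_i$ at $b$, create a group of two bars: the shortest bar at abscissa $b-\frac1{i+2}$ covering the heights of $L(D_i)$, and the shortest bar at abscissa $b$ covering the heights of $R(D_i)$. The bars are disjoint by \eqref{eq:order}.

A remaining vertex $v$ lies in $R(D)\cap L(D')$, where $D$ is a piece at $a$, $D'$ is the $j$th piece at $b$, and $a<b$. Draw $v$ from the bar of $R(D)$ to the bar of $L(D')$. It meets no other bar of a piece at $a$. For $a<c<b$ we have $v\in M_c$, so $v$ passes below the $R$-bars of the pieces at $c$, and it avoids their $L$-bars by \eqref{eq:between}. At $b$, it passes only the abscissae of the $L$-bars of index $i<j$, and it avoids these bars by \eqref{eq:between} again. Lemma~\ref{lem:bars} applies, and $\chi(B_1)\le12+2$.
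\end{proof}

\begin{theorem}\label{thm:S}
For every $k\ge1$, $S_k$ is a hero in orientations of interval graphs.
\end{theorem}

\begin{proof}
Let $H$ be a hero in this class such that $K_1\Ra H$ is a subtournament of $S_k$. We show that $K_1\Ra H$ is a hero. Since $S_k$ is isomorphic to its reverse, the corresponding statement for $H\Ra K_1$ follows by reversing arcs. Starting from Theorem~\ref{thm:delta}, $2k$ such steps lead to $S_k$.

Let $h=|V(H)|$, and let $c\ge1$ be an integer bounding the dichromatic number of $H$-free orientations of interval graphs. Let $G$ be a $(K_1\Ra H)$-free orientation of an interval graph. For each vertex $z$, the set $z^+$ is $H$-free, so $\dic(\{z\}\cup z^+)\le c$. If $Z$ is a copy of $H$, then every vertex adjacent to all of $Z$ has an in-neighbour in $Z$. Consequently,
\begin{equation}\label{eq:dom}
\text{a copy of $H$ together with its common neighbours is $hc$-dicolourable.}
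\end{equation}
In particular every subtournament of $G$ is $hc$-dicolourable, whether or not it contains $H$.

We now cut the line into parts of prescribed dichromatic number, in the manner of McGuinness~\cite{McG}. Put $p_0=-\infty$. As long as the intervals contained in $(p_i,+\infty)$ induce dichromatic number greater than $hc$, choose a point $p_{i+1}$, not an endpoint, such that those contained in $(p_i,p_{i+1})$ induce dichromatic number exactly $hc+1$. This is possible because right endpoints are distinct. Let $P=\{p_1,\dots,p_n\}$ be the resulting set. By \eqref{eq:dom}, each $K(p_i)\cap K(p_{i+1})$ is $H$-free.

The vertices whose interval misses $P$ induce an $(hc+1)$-dicolourable digraph. Those whose interval contains exactly one point $p_i$ form two disjoint unions of tournaments, according to the parity of $i$, and so need at most $2hc$ colours.

Split the remaining vertices into $W_0$ and $W_1$, putting $v$ in $W_\beta$ if the index of the last point of $P$ in $I_v$ is congruent to $\beta$ modulo $2$. The set $Q=\{p_i\in P:i\not\equiv\beta \pmod 2\}$ pierces $G[W_\beta]$. If $v\in W_\beta$ and $I_v$ contains $p_i\in Q$, then it also contains $p_{i+1}$. Thus $K(p)\cap W_\beta$ is $H$-free for all $p\in Q$. It follows that $G[W_\beta]_Q$ is an $H$-free orientation of an interval graph, so it has a $c$-dicolouring. For each colour class $Y$ and each $p\in Q$, the tournament $K(p)\cap Y$ is transitive. As $G$ is $S_k$-free, Lemma~\ref{lem:pierced} gives $\dic(G[Y])\le g(k)$. Altogether $\dic(G)\le3hc+1+2c\,g(k)$.
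\end{proof}

\subsection{Chordal graphs excluding a trivially perfect graph}\label{sec:tp}

In this subsection $G$ is an undirected chordal graph, and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, the \emph{subchromatic number} $s(X)$ is the least number of parts in a partition of $X$ into sets that induce disjoint unions of complete graphs. It is monotone and subadditive, and it equals its maximum over the components of $X$.

Represent $G$ by subtrees $T_v$ of a rooted tree; a node counts as its own ancestor and descendant. For a connected set $X$, the union $T_X$ of the $T_v$ with $v\in X$ is a subtree. Let $\tp(X)$ be its node closest to the root. We begin with the usual layering argument.

\begin{lemma}\label{lem:layer}
If $s(X)\ge3$, then there are disjoint $Q,Y\subseteq X$ such that $Y$ is connected, $s(Y)\ge s(X)/2$, every vertex of $Y$ has a neighbour in $Q$, and $\tp(Y)\in T_q$ for all $q\in Q$.
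\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Choose $r\in X$ with $\tp(X)\in T_r$, and divide $X$ into layers by distance from $r$ in $G[X]$. Considering even and odd layers separately, we find a component $Y$ of some layer $i$ with $s(Y)\ge s(X)/2>1$. Then $i\ge1$. Let $Q$ be the set of vertices of layer $i-1$ with a neighbour in $Y$. For $q\in Q$, the subtree $T_q$ contains a descendant of $\tp(Y)$.

If $i=1$, then $q=r$ and $T_q$ also contains an ancestor of $\tp(Y)$. If $i\ge2$, let $Z$ be the union of layers $0,\dots,i-2$. The subtree $T_Z$ contains $\tp(X)$ and is disjoint from $T_Y$, so it contains no descendant of $\tp(Y)$; and $T_q$ meets $T_Z$. In both cases $\tp(Y)\in T_q$.
\end{proof}

Let $J_m$ be the intersection graph of the intervals $[i,j]$ with integers $1\le i\le j\le m$. Every interval graph is an induced subgraph of some $J_m$.

\begin{lemma}\label{lem:local}
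If $s(N[v])\le c$ for all $v\in V(G)$ and $s(G)\ge2^m(2mc+3)$, then $G$ contains an induced $J_m$.
\end{lemma}

\begin{proof}
Put $X_1=V(G)$. For $j=1,\dots,m$, apply Lemma~\ref{lem:layer} to $X_j$ to obtain $Q_j$ and $Y_j$, and pick $y_j\in Y_j$. For each $i\le j$ we have $y_j\in Y_i$, so we can choose a neighbour $q_{ij}\in Q_i$ of $y_j$. Put
\[X_{j+1}=Y_j\setminus\bigcup_{i\le j}N[q_{ij}].\]
Then $s(X_{j+1})+2mc\ge(s(X_j)+2mc)/2$. Hence $s(X_j)\ge3$ for all $j\le m$, and the process is well defined.

The sets $Q_i$ are pairwise disjoint. For $j<j'$, the vertex $y_{j'}$ is adjacent to $q_{ij'}$ but not to $q_{ij}$. So the vertices $q_{ij}$ are distinct. Let $z_h=\tp(Y_h)$. For $i\le h\le j$, the subtree of $q_{ij}$ contains the ancestor $z_i$ of $z_h$ and meets $T_{y_j}$, whose nodes are descendants of $z_h$; so it contains $z_h$. Thus distinct vertices $q_{ij}$ and $q_{i'j'}$ are adjacent when $[i,j]$ meets $[i',j']$. If instead $j<i'$, then $q_{i'j'}\in X_{j+1}$ is not adjacent to $q_{ij}$.
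\end{proof}

\begin{theorem}\label{thm:sub}
For every trivially perfect graph $F$, chordal graphs with no induced $F$ have bounded subchromatic number.
\end{theorem}

\begin{proof}
Let $U_1=K_1$, and obtain $U_{n+1}$ from two disjoint copies of $U_n$ by adding a universal vertex. Since $F$ is an induced subgraph of some $U_n$, it suffices to treat $U_n$, by induction on $n$. The case $n=1$ is trivial. Let $c$ be a bound for $U_n$, and let $G$ have no induced $U_{n+1}$.

Fix a vertex $v$. If $X,X'\subseteq N(v)$ both induce $U_n$, then $T_X$ meets $T_{X'}$, as otherwise $X\cup X'\cup\{v\}$ induces $U_{n+1}$. By the Helly property, some node lies in all these subtrees $T_X$. The vertices whose subtrees contain this node form a clique that meets every induced $U_n$ in $N(v)$. Hence $s(N[v])\le c+2$. Since $U_{n+1}$ is an interval graph, Lemma~\ref{lem:local} bounds $s(G)$.
\end{proof}

\subsection{Constructions}\label{sec:constr}

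\subsubsection{$\vec C_3\Ra\vec C_3$ is not a hero in orientations of trivially perfect graphs}

We modify the construction given in~\cite{AAS} for $\Delta(1,2,2)$, so that each copy is joined to the whole of the base clique.

\begin{theorem}
For every $q\ge1$, some $(\vec C_3\Ra\vec C_3)$-free orientation $G_q$ of a trivially perfect graph has $\dic(G_q)\ge q$.
\end{theorem}

\begin{proof}
Let $G_1=K_1$. To build $G_{q+1}$, take a copy $T$ of $TT_{q+1}$. For each $u\in T$, add a new copy $G^u$ of $G_q$ with $(T\setminus u)\Ra G^u$ and $G^u\Ra u$. The vertices of $T$ are universal, so the underlying graph is trivially perfect.

In a $q$-dicolouring of $G_{q+1}$, some arc $uv$ of $T$ would be monochromatic. All $q$ colours would appear on $G^u$, giving a monochromatic triangle $u\ra v\ra w\ra u$ with $w\in G^u$. So $\dic(G_{q+1})\ge q+1$.

A copy of $\vec C_3\Ra\vec C_3$ would lie in $T\cup G^u$ for some $u$. In this set, every directed triangle avoiding $u$ lies in $G^u$. By induction the two triangles of the copy are not both in $G^u$. So one of them, $C$, lies in $G^u$, and the other contains $u$ and an out-neighbour $v$ of $u$, necessarily in $T$. But $v\Ra C\Ra u$, so there are arcs in both directions between the two triangles, a contradiction.
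\end{proof}

\subsubsection{$\Delta(1,1,\vec C_3)$ is not a hero in orientations of trivially perfect graphs}

Consider the following game. In each round, Builder adds a vertex to a tournament and orients its edges to the earlier vertices. Painter then gives it a permanent colour, without creating a monochromatic directed triangle. Our strategy for Builder is modelled on the classical lower bounds for on-line colouring of bipartite graphs (see~\cite{GL}). We turn it into a digraph by the game graph method of Krawczyk and Walczak~\cite{KW}.

A triple $(T,A,B)$ is \emph{good} if $T$ is a $\Delta(1,1,\vec C_3)$-free tournament, $A$ and $B$ are transitive sets (possibly empty) that partition $V(T)$, and the arcs between $A$ and $B$ form an acyclic digraph. Exchanging $A$ and $B$ preserves goodness. If $(T_1,A_1,B_1)$ and $(T_2,A_2,B_2)$ are good, then so is $(T_1\Ra T_2,A_1\cup A_2,B_1\cup B_2)$, because $\Delta(1,1,\vec C_3)$ is strongly connected.

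\begin{lemma}\label{lem:good}
Let $(T,A,B)$ be good, and obtain $T'$ by adding a vertex $x$ with $B\Ra x$ and $x\Ra A$. Then $(T',A\cup\{x\},B)$ is good.
\end{lemma}

\begin{proof}
The set $A\cup\{x\}$ is transitive. There is no arc from $x$ to $B$, so the arcs between the two sides still form an acyclic digraph. Suppose that $T'$ contains an arc $uv$ and a directed triangle $C$ with $v\Ra C\Ra u$. One of these five vertices is $x$. Since $x^+$ and $x^-$ are transitive, $x$ is neither $v$ nor $u$. So $C$ is of the form $x\ra a\ra b\ra x$. Then $a,u\in A$ and $b,v\in B$, and the directed cycle $a\ra b\ra u\ra v\ra a$ uses only arcs between $A$ and $B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:game}
For every $q\ge1$, Builder can produce, in fewer than $2^q$ rounds, a good triple $(T,A,B)$ with at least $q$ colours on $A$.
\end{lemma}

\begin{proof}
For $q=1$ one vertex suffices. For $q+1$, Builder plays the strategy for $q$ twice, obtaining $(T_1,A_1,B_1)$ and then $(T_2,A_2,B_2)$, with $T_1\Ra T_2$. If $A_1\cup A_2$ carries more than $q$ colours, he is done. Otherwise $A_1$ and $A_2$ carry the same $q$ colours. He then adds a vertex $x$, as in Lemma~\ref{lem:good}, to the good triple $(T_1\Ra T_2,\,A_1\cup B_2,\,B_1\cup A_2)$. Since $x\Ra A_1\Ra A_2\Ra x$, Painter cannot give $x$ one of these $q$ colours. So $A_1\cup B_2\cup\{x\}$ carries at least $q+1$ colours.
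\end{proof}

\begin{theorem}
For every $q\ge1$, some $\Delta(1,1,\vec C_3)$-free orientation $G$ of a trivially perfect graph has $\dic(G)\ge q$.
\end{theorem}

\begin{proof}
The vertices of $G$ are the $\Delta(1,1,\vec C_3)$-free tournaments on the sets $\{1,\dots,i\}$ with $1\le i<2^q$. Two of them, $T$ and $T'$ of orders $i<j$, are adjacent when $T=T'[\{1,\dots,i\}]$. We orient this edge from $T$ to $T'$ if $i\ra j$ in $T'$, and the other way otherwise. The underlying graph is the comparability graph of a rooted tree. A clique of $G$ is a chain, and sending each of its members to its order embeds it in its largest member. So $G$ is $\Delta(1,1,\vec C_3)$-free.

Take a dicolouring of $G$ and let Builder play as in Lemma~\ref{lem:game}. Every position he reaches is $\Delta(1,1,\vec C_3)$-free, so it is a vertex of $G$ when its vertices are numbered in order of arrival. Let Painter give each new vertex the colour of the current position. This is legal, since the successive positions induce in $G$ a copy of the current tournament. Hence at least $q$ colours are used.
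\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it the proof of Theorem~\ref{thm:interval}.

\section{Further works}

Theorem~\ref{thm:interval} also holds for circular-arc graphs: they include the interval graphs, and deleting the clique at one point of the circle leaves an interval graph.

Theorem~\ref{thm:main} leaves one situation undecided, namely classes of chordal graphs that contain all trivially perfect graphs but cannot be partitioned into a bounded number of interval graphs. Their heroes include the list of Theorem~\ref{thm:aas} and are included in the list of Theorem~\ref{thm:interval}. We do not know which intermediate lists occur. Intersection graphs of paths in a tree and strongly chordal graphs seem to be the natural cases to examine first.

Finally, our proof bounds the dichromatic number of $S_k$-free orientations of interval graphs by $2^{O(k\log k)}$, while random tournaments with no $TT_k$ give a lower bound of $2^{\Omega(k)}$. Is the truth $2^{\Theta(k)}$, as it is for $\Delta(1,k,k)$ by Theorem~\ref{thm:delta}?

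\begin{thebibliography}{99}
\bibitem{AAC} P. Aboulker, G. Aubian and P. Charbit. Heroes in oriented complete multipartite graphs. \emph{J. Graph Theory} 105 (2024), 652--669.
\bibitem{AAS} P. Aboulker, G. Aubian and R. Steiner. Heroes in orientations of chordal graphs. arXiv:2202.09191, 2022.
\bibitem{AK} G. Aubian and L. Kuffner. (Claw, $\vec C_3$)-free digraphs with unbounded dichromatic number. arXiv:2602.08736, 2026.
\bibitem{hero} E. Berger, K. Choromanski, M. Chudnovsky, J. Fox, M. Loebl, A. Scott, P. Seymour and S. Thomass\'e. Tournaments and colouring. \emph{J. Combin. Theory Ser. B} 103 (2013), 1--20.
\bibitem{BFNW} H. Broersma, F. V. Fomin, J. Ne\v set\v ril and G. J. Woeginger. More about subcolorings. \emph{Computing} 69 (2002), 187--203.
\bibitem{Dir} G. A. Dirac. On rigid circuit graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.
\bibitem{GGPR} R. Gandhi, B. Greening, S. Pemmaraju and R. Raman. Sub-coloring and hypo-coloring interval graphs. In \emph{Graph-Theoretic Concepts in Computer Science}, Springer, 2010, 122--132.
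\bibitem{Gav} F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.
\bibitem{GL} A. Gy\'arf\'as and J. Lehel. On-line and first fit colorings of graphs. \emph{J. Graph Theory} 12 (1988), 217--227.
\bibitem{HLNT} A. Harutyunyan, T.-N. Le, A. Newman and S. Thomass\'e. Coloring dense digraphs. \emph{Combinatorica} 39 (2019), 1021--1053.
\bibitem{KW} T. Krawczyk and B. Walczak. On-line approach to off-line coloring problems on graphs with geometric representations. \emph{Combinatorica} 37 (2017), 1139--1179.
\bibitem{McG} S. McGuinness. On bounding the chromatic number of L-graphs. \emph{Discrete Math.} 154 (1996), 179--187.
\bibitem{Ste} R. Stearns. The voting problem. \emph{Amer. Math. Monthly} 66 (1959), 761--763.
\end{thebibliography}

\end{document}
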